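\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\down}{\big\downarrow}
\newcommand{\up}{\big\uparrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmA1}{Main Result A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmB1}{Main Result B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deciding the positivity of Sylow branching coefficients]{Deciding the positivity of Sylow branching coefficients for symmetric groups}
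\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a Sylow $p$-subgroup of $\fS_n$. For $p\ge5$ we find all irreducible constituents of $\theta\up^{\fS_n}$, for every $n$ and every irreducible character $\theta$ of $P_n$. They are cut out by at most $\log_pn$ linear inequalities, up to one explicit family of exceptions. This solves a problem left open by Giannelli and Law. For every prime, including $2$, we show that almost all irreducible characters of $\fS_n$ contain every irreducible character of $P_n$ on restriction.
\end{abstract}

\maketitle

\section{Introduction}

The way in which the characters of a finite group decompose over a Sylow subgroup reflects the structure of the group. The constituents of the permutation character on the cosets of a Sylow subgroup, for example, detect whether that subgroup is normal \cite{MN,GLLV}. The first thing to ask about such a decomposition is which multiplicities are non-zero.

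This article treats that question for symmetric groups. Let $P_n$ be a Sylow $p$-subgroup of $\fS_n$, let $\cP(n)$ be the set of partitions of $n$, and let $\chi^\lambda\in\Irr(\fS_n)$ be labelled by $\lambda\in\cP(n)$. For $\theta\in\Irr(P_n)$, Giannelli and Law \cite{GL2} call
$Z^\lambda_\theta=\langle\chi^\lambda\down_{P_n},\theta\rangle$
a \emph{Sylow branching coefficient}, and they study the set
$$\Omega(\theta)=\{\lambda\in\cP(n)\mid Z^\lambda_\theta\ne0\}.$$
For $p$ odd and $\theta$ trivial, $\Omega(\theta)$ was found in \cite{GL1}. Later work compares $\Omega(\theta)$ with the sets $\cB_n(t)$ of partitions of $n$ having at most $t$ rows and at most $t$ columns. For $p\ge5$ and $\theta$ linear, the main theorem of \cite{GL2} gives the largest $m(\theta)$ and the smallest $M(\theta)$ such that
$$\cB_n(m(\theta))\subseteq\Omega(\theta)\subseteq\cB_n(M(\theta)).$$
These numbers were then computed by Law \cite{L} for linear characters when $p=3$, and by Giannelli and Law \cite{GL3} for all irreducible characters when $p\ge5$. Each of these papers also finds $\Omega(\theta)$ itself for a special class of characters. Which partitions between the two bounds belong to $\Omega(\theta)$ in general is recorded as an open problem in the introduction of \cite{GL3}. It was open already for linear characters of $P_{p^3}$.

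Our first result solves this problem. Dismantle the Young diagram of $\lambda$ by repeatedly removing its first row or its first column, whichever is longer, and let $w_1,w_2,\dotsc$ be the numbers of boxes removed. We give the result informally here. The full statement is Theorem A in Section~\ref{sec:sylow}.

\begin{thmA1}
Let $p\ge5$, $n\in\mathbb N$ and $\theta\in\Irr(P_n)$. There is an explicit partition $\alpha=\alpha(\theta)$ such that $\lambda\in\Omega(\theta)$ if and only if
$$\frac{w_1}{2}+\frac{w_2}{4}+\dots+\frac{w_j}{2^j}\ \le\ \frac{\alpha_1}{2}+\frac{\alpha_2}{4}+\dots+\frac{\alpha_j}{2^j}\qquad\text{for all }j\ge1,$$
except that, for an explicit class of characters $\theta$, one value of the sequence $w$ must be excluded.
\end{thmA1}

The first two inequalities account for $M(\theta)$ and $m(\theta)$; see Remark~\ref{rem:mM}. The intersection of all the sets $\Omega(\theta)$ was shown in \cite{GL3} to contain almost all partitions. We can now identify it. The full statement is Theorem B in Section~\ref{sec:sylow}.

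\begin{thmB1}
Let $p\ge5$. If $\chi^\lambda\down_{P_n}$ contains every linear character of $P_n$, then it contains every irreducible character of $P_n$. The partitions $\lambda$ with this property are determined explicitly.
\end{thmB1}

Our last result needs no hypothesis on the prime.

\begin{thmC}
For every prime $p$ there is a constant $c>0$ such that $\cB_n(cn)\subseteq\Omega(\theta)$ for all $n\in\mathbb N$ and all $\theta\in\Irr(P_n)$. In particular,
$$\lim_{n\to\infty}\frac{\big|\bigcap_{\theta\in\Irr(P_n)}\Omega(\theta)\big|}{|\cP(n)|}=1.$$
\end{thmC}

For $p\ge5$ this is known from \cite{GL3}. For $p=3$, Law \cite{L} proved it for linear characters, with $c=2/9$. For $p=2$, Law and Okitani \cite{LO} obtained the limit for the trivial character. The case $p=2$ of Theorem C answers the question in \cite[Remark 1.1]{GL2} about the intersection over all linear characters.

\begin{rem}
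We do not determine $\Omega(\theta)$ exactly for the primes $2$ and $3$. Theorem A is false for $p=3$, and the geometry there is different in kind. Theorem A uses at most $k$ inequalities when $n=p^k$, whereas Proposition~\ref{prop:three} exhibits a linear character $\phi$ of $P_{3^k}$ such that the partitions in $\Omega(\phi)$ with at most three rows span a polygon with at least $2^{k-1}$ vertices. For $p=2$ even the set attached to the trivial character is unknown; see \cite{V} for recent progress.\hfill$\lozenge$
\end{rem}

Section~\ref{sec:prelims} translates the problem into symmetric functions and states Theorems A and B. Section~\ref{sec:comb} develops the combinatorics of removing rows and columns. In Section~\ref{sec:nec} we prove that the inequalities are necessary and locate the exceptions, and in Section~\ref{sec:suff} we prove that they are sufficient. The latter proof builds on the Littlewood--Richardson results of \cite{GL2}, and on the strategy used there of restricting to a Young subgroup and finding a constituent whose factors are not all equal. Section~\ref{sec:small} concerns the primes $2$ and $3$.

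\section{Notation, preliminaries, and statements of Theorems A and B}\label{sec:prelims}

We follow \cite[Chapter I]{Mac} for symmetric functions. We write $[y]f$ for the coefficient of a monomial $y$ in $f$, so that $[x^w]f=\langle f,h_{w_1}h_{w_2}\cdots\rangle$. We write $f\ge g$ if $f-g$ is a non-negative integer combination of Schur functions, and we put $\supp f=\{\lambda\mid\langle f,s_\lambda\rangle\ne0\}$. Finite sequences are padded with zeros.

\subsection{Wreath products}
Let $f^{(p)}$ be obtained from $f$ by raising every variable to the $p$th power, and put
$$L_0[f]=\tfrac1p\big(f^p+(p-1)f^{(p)}\big),\qquad L_1[f]=\tfrac1p\big(f^p-f^{(p)}\big).$$
The letter $L$ stands for either operator. Let $\phi_0,\dots,\phi_{p-1}$ be the irreducible characters of $C_p$, with $\phi_0$ trivial. Then $L_0[f]$ and $L_1[f]$ are the plethysms of the Frobenius characteristics of $\phi_0\up^{\fS_p}$ and $\phi_1\up^{\fS_p}$ with $f$. In particular $L$ preserves Schur positivity. Expanding the $p$th power gives
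\begin{equation}\label{eq:neck}
L[f_1+\dots+f_N]=\sum_iL[f_i]+\sum f_{i_1}\cdots f_{i_p},
\end{equation}
where the last sum has one term for each orbit of non-constant tuples $(i_1,\dots,i_p)$ under cyclic shifts. Writing $f\ge0$ as a sum of Schur functions, or of monomials, we obtain the following.

\begin{lemma}\label{lem:neck}
Let $f\ge0$.
\begin{enumerate}[(a)]
\item If $\mu^1,\dots,\mu^p\in\supp f$ are not all equal, then $L[f]\ge s_{\mu^1}\cdots s_{\mu^p}$.
\item Let $y_1,\dots,y_p$ be monomials and $c_l=[y_l]f$. Then $[y_1\cdots y_p]L[f]$ is at least $c_1\cdots c_p$ if the $y_l$ are not all equal, and at least $(c_1^p-c_1)/p$ if they are.
\end{enumerate}
\end{lemma}

\subsection{The Sylow $p$-subgroups of $\fS_n$}\label{sec:sylow}
For $\theta\in\Irr(P_n)$ let $F_\theta=\sum_\lambda Z^\lambda_\theta s_\lambda$ be the Frobenius characteristic of $\theta\up^{\fS_n}$, so that $\Omega(\theta)=\supp F_\theta$. The group $P_n$ is a direct product of groups $P_{p^k}$, as prescribed by the base $p$ digits of $n$, and $P_{p^k}=P_{p^{k-1}}\wr C_p$. An irreducible character of $P_{p^k}$ is either induced from a character $\theta_1\times\dots\times\theta_p$ of the base group, or is the product $\cX(\eta;\phi_i)$ of $\phi_i$ and the canonical extension of $\eta^{\times p}$, where $\eta\in\Irr(P_{p^{k-1}})$ \cite[Chapter 4]{JK}. By \cite[I.7 and Appendix A]{Mac}:
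\begin{itemize}
\item $F_\theta=s_{(1)}$ if $n=1$;
\item $F_\theta=F_{\theta_1}\cdots F_{\theta_r}$ if $\theta$ equals, or is induced from, $\theta_1\times\dots\times\theta_r$;
\item $F_\theta=L_0[F_\eta]$ if $\theta=\cX(\eta;\phi_0)$, and $F_\theta=L_1[F_\eta]$ if $\theta=\cX(\eta;\phi_i)$ with $i\ne0$.
\end{itemize}
An \emph{expression} is any formula built from $s_{(1)}$ by products, $L_0$ and $L_1$. We use the same symbol for an expression and the symmetric function it defines.

\begin{defn}\label{def:data}
To an expression $F$ we attach a sequence $q=q(F)=(q_0,\dots,q_z)$ of positive integers, and we call $z=z(F)$ its \emph{depth}. We also declare whether $F$ is \emph{simple} and whether it is \emph{pure}. The rules are recursive, and a bar marks the data of $\bar F$.
\[\def\arraystretch{1.25}
\begin{array}{|l|l|l|l|}\hline
F&q(F)&F\text{ is simple}&F\text{ is pure}\\\hline
s_{(1)}&(1)&\text{always}&\text{always}\\
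F_1F_2,\ z(F_1)\ge z(F_2)&q(F_1)+q(F_2)&\text{iff both factors are}&\text{iff $F_1$ is, and $z(F_1)>z(F_2)$}\\
L_0[\bar F]&p\bar q&\text{iff $\bar F$ is}&\text{iff $\bar F$ is simple and pure}\\
L_1[\bar F],\ \bar F\text{ not simple}&p\bar q&\text{never}&\text{never}\\
L_1[\bar F],\ \bar F\text{ simple}&(p\bar q,1)&\text{iff $\bar F$ is pure}&\text{always}\\\hline
\end{array}\]
The last line is called a \emph{deepening step}. We put $\alpha_i=q_{i-1}-q_i$. We call $F$ \emph{punctured} if it is pure and $q_z>1$, and in that case we put $\alpha^*=(\alpha_1,\dots,\alpha_z,q_z-1,1)$. All these notions are applied to $\theta\in\Irr(P_n)$ through $F_\theta$.
\end{defn}

The order and bracketing of the factors of a product do not affect these data. By induction, $q_0$ is the degree of $F$, we have $q_{i-1}\ge pq_i$ for all $i\ge1$, and $q_z$ is a power of $p$ when $F$ is pure. Thus $\alpha$ is a partition of $q_0$ with $z+1$ parts, and $z\le\log_pq_0$.

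\begin{eg}\label{eg:linear}
The linear characters of $P_{p^k}$ are labelled by sequences $\sigma\in\{0,\dots,p-1\}^k$ through $\phi(\sigma)=\cX(\phi(\sigma_1,\dots,\sigma_{k-1});\phi_{\sigma_k})$. If the non-zero entries of $\sigma$ are in positions $f_1<\dots<f_z$, then $\phi(\sigma)$ is simple and pure, and
$$q=(p^k,p^{k-f_1},\dots,p^{k-f_z}).$$
For a linear character of $P_n$ one adds these sequences over the direct factors. It is punctured precisely when exactly one of its labels has the largest number of non-zero entries, and that label ends in $0$.\hfill$\lozenge$
\end{eg}

\begin{defn}
Let $\epsilon=(\epsilon_1,\epsilon_2,\dotsc)$ be an infinite word in the letters `row' and `column'. The \emph{$\epsilon$-peeling} of $\lambda$ removes, at step $i$, the first row or first column of the remaining partition, as $\epsilon_i$ dictates. Its \emph{sequence} is $w=(w_1,w_2,\dotsc)$, where $w_i$ is the number of boxes removed at step $i$. The peeling is \emph{greedy} if each step removes at least as many boxes as the other choice would.
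\end{defn}

\begin{thmA}
Let $p\ge5$ be a prime, $n\in\mathbb N$ and $\theta\in\Irr(P_n)$. Let $w$ be the sequence of any greedy peeling of $\lambda\in\cP(n)$. Then $Z^\lambda_\theta\ne0$ if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $\sum_{i\le j}2^{j-i}w_i\le\sum_{i\le j}2^{j-i}\alpha_i$ for all $j\ge1$;
\item if $\theta$ is punctured, then $w\ne\alpha^*$.
\end{enumerate}
It suffices to check \textup{(i)} for $j\le z$.
\end{thmA}

\begin{thmB}
Let $p\ge5$ be a prime, $n\in\mathbb N$ and $\beta_i=\lfloor n/p^{i-1}\rfloor-\lfloor n/p^i\rfloor$. Let $w$ be the sequence of any greedy peeling of $\lambda\in\cP(n)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\chi^\lambda\down_{P_n}$ contains every irreducible character of $P_n$;
\item $\chi^\lambda\down_{P_n}$ contains every linear character of $P_n$;
\item $\sum_{i\le j}2^{j-i}w_i\le\sum_{i\le j}2^{j-i}\beta_i$ for all $j\ge1$, and $w\ne\beta$ if $p^k\le n<p^k+p^{k-1}$ for some $k\ge1$.
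\end{enumerate}
\end{thmB}

\subsection{The Littlewood--Richardson rule}
For sets $A,B$ of partitions, $A\star B$ is the union of the sets $\supp(s_\mu s_\nu)$ with $\mu\in A$ and $\nu\in B$. We omit the braces around singletons. Put $\cP^*(n)=\cP(n)\setminus\{(n-1,1),(2,1^{n-2})\}$ for $n\ge5$, and $\cP^*(n)=\cP(n)$ for $0\le n\le4$. Results of \cite{GL2} are cited with the numbering of its arXiv version.

\begin{prop}[Giannelli--Law]\label{prop:LR}\leavevmode
\begin{enumerate}[(a)]
\item $\cB_m(t)\star\cB_n(u)=\cB_{m+n}(t+u)$ if $m/2<t\le m$ and $n/2<u\le n$.
\item $\cB_m(t)\star\cP^*(n)=\cB_{m+n}(t+n)$ if $m/2<t\le m$ and $n\ge0$.
\item $\cP^*(m)\star\cP^*(n)=\cP(m+n)$ if $m,n\ge1$.
\item Let $k\ge3$, and let $m/2+1<t\le m$ or $t=m=2$. Every $\lambda\in\cB_{km}(kt-1)$ lies in $\mu^1\star\dots\star\mu^k$ for some $\mu^1,\dots,\mu^k\in\cB_m(t)$ that are not all equal.
\item If $\nu\in\nu^1\star\dots\star\nu^k$ and $b_l\ge|\nu^l|$ for all $l$, then $(b_1+\dots+b_k,\nu)\in(b_1,\nu^1)\star\dots\star(b_k,\nu^k)$.
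\end{enumerate}
\end{prop}

\begin{proof}
Parts (a), (b), (d) and (e) are Proposition 3.3, Lemma 3.4, Proposition 3.8 and Lemma 2.17 of \cite{GL2}, apart from two small cases. Part (b) for $1\le n\le4$ follows from (a). In (d) with $t=m=2$, the partition $\lambda$ contains $(3,1)$ or $(2,1,1)$, and both lie in $(2)\star(1,1)$. Part (c), noted in \cite{GL3}, follows from (b) if $m\le4$. If $m\ge5$, then (b) with $t=m-2$ gives $\cB_{m+n}(m+n-2)$, and the other four partitions come from $(m)\star(n)$ and its conjugate.
\end{proof}

Put $T_0=s_{(1)}$ and $T_{k+1}=L_0[T_k]$. These correspond to the trivial characters of the groups $P_{p^k}$.

\begin{thm}[{\cite[Theorem A]{GL1}, \cite[Lemma 4.3]{GL2}}]\label{thm:base}
Let $p\ge5$ and $k\ge0$. Then $\supp T_k=\cP^*(p^k)$ and $\supp L_1[T_k]=\cB_{p^{k+1}}(p^{k+1}-1)$.
\end{thm}

\section{Preliminary combinatorial results}\label{sec:comb}

From here to the end of Section~\ref{sec:suff} we assume that $p\ge5$. The first lemma reflects the fact that peeling sequences are highest weights for general linear superalgebras (compare \cite{BR}). We prove it directly.

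\begin{lemma}\label{lem:tri}
Let the $\epsilon$-peeling of $\lambda$ have sequence $w$ and leave the partition $\nu$ after $j$ steps. Let $u_i=h_{w_i}$ if step $i$ removes a row, and $u_i=e_{w_i}$ otherwise. Then $s_\lambda$ has coefficient $1$ in $u_1\cdots u_js_\nu$. For any other $\mu\in\supp(u_1\cdots u_js_\nu)$, the sequence $w^\mu$ of the $\epsilon$-peeling of $\mu$ satisfies
$$w^\mu_1+\dots+w^\mu_i\ge w_1+\dots+w_i\qquad(1\le i\le j),$$
with strict inequality for some $i$.
\end{lemma}

\begin{proof}
Suppose that the first $i$ steps remove $a$ rows and $b$ columns, and let $R_i$ be the union of the first $a$ rows and first $b$ columns of the quadrant. These steps remove $\mu\cap R_i$ from $\mu$. By the Pieri rules, the coefficient of $s_\mu$ is the sum of $\langle s_{\mu/\kappa^j},s_\nu\rangle$ over chains $\emptyset=\kappa^0\subseteq\dots\subseteq\kappa^j\subseteq\mu$ in which $\kappa^i/\kappa^{i-1}$ is a strip of size $w_i$, horizontal or vertical according to $\epsilon_i$. Adding a horizontal strip to a partition that omits the box $(a+1,b+1)$ gives one that omits $(a+2,b+1)$, and similarly for vertical strips. So $\kappa^i\subseteq\mu\cap R_i$, which gives the inequalities. If all of them are equalities, then $\kappa^i=\mu\cap R_i$ for all $i$, and $\mu/\kappa^j$ is the partition left after $j$ steps. This partition must be $\nu$, so $\mu=\lambda$. Conversely, the chain $\kappa^i=\lambda\cap R_i$ contributes $1$.
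\end{proof}

Let $q=(q_0,\dots,q_z)$ be a sequence of positive integers with $q_{i-1}\ge5q_i$, and let $\alpha_i=q_{i-1}-q_i$. For a sequence $w$ of non-negative integers with sum $q_0$, put $r_i=q_0-w_1-\dots-w_i$ and define the \emph{defects} of $w$ by
$$D_0=0,\qquad D_i=2D_{i-1}+r_i-q_i.$$
Induction on $j$ gives
\begin{equation}\label{eq:defect}
D_j-D_{j-1}=\sum_{i\le j}2^{j-i}(\alpha_i-w_i)=(r_j-q_j)+\sum_{i<j}2^{j-1-i}(r_i-q_i).
\end{equation}
So condition (i) of Theorem A says that $D_0\le D_1\le D_2\le\cdots$. We then call $w$ \emph{admissible} for $q$. Since $D_{j+1}-D_j\ge D_j-q_{j+1}$, we see that
\begin{equation}\label{eq:stop}
\text{if $D_0\le\dots\le D_j$ and $D_j\ge q_{j+1}$, then $w$ is admissible.}
\end{equation}
The case $j=z$ is the last sentence of Theorem A. An admissible sequence is \emph{extremal} if $D_z=0$, or equivalently if $w_i=\alpha_i$ for all $i\le z$. The sequence $\alpha^*$ is extremal.

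We shall construct partitions by prescribing their first few defects.

\begin{defn}
A \emph{profile} of length $j\ge0$ for $q$ is a sequence $d$ of integers $0=d_0\le d_1\le\dots\le d_j\le q_j$. We put $r_0(d)=q_0$, and for $1\le i\le j$ we put
$$r_i(d)=q_i+d_i-2d_{i-1},\qquad w_i(d)=r_{i-1}(d)-r_i(d).$$
\end{defn}

Since $d_{i-1}\le d_i\le q_i$, we have
\begin{equation}\label{eq:size}
r_i(d)\ge q_i-d_i\ge0\quad(0\le i\le j),\qquad r_i(d)\le2q_i-2d_{i-1}\quad(1\le i\le j).
\end{equation}
It follows that $w_i(d)-r_i(d)\ge(5q_i-d_{i-1})-(4q_i-4d_{i-1})\ge q_i$, and that $r_i(d)=0$ if $q_i=0$. So for each $1\le i\le j$, either $w_i(d)>r_i(d)$ or $r_i(d)=0$.

Now fix $\epsilon$, and let $\nu\in\cP(r_j(d))$. By the previous sentence we can attach to $\nu$ a new first row or column of length $w_j(d)$, then one of length $w_{j-1}(d)$, and so on, with directions $\epsilon_j,\epsilon_{j-1},\dotsc$. Call the result $[d;\nu]$. The first $j$ steps of its $\epsilon$-peeling are greedy, have defects $d_1,\dots,d_j$, and leave $\nu$. In particular, distinct pairs $(d,\nu)$ give distinct partitions.

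\begin{lemma}\label{lem:split}
Let $d$ be a profile of length $j$ for $q=q^1+\dots+q^m$, where each $q^l$ is a sequence as above. Suppose that $d_j=d^1_j+\dots+d^m_j$ with $0\le d^l_j\le q^l_j$. Then these numbers extend to profiles $d^l$ for $q^l$ with sum $d$. Moreover $r_i(d)=\sum_lr_i(d^l)$ for all $i\le j$, and if $\nu^l\in\cP(r_j(d^l))$ and $\nu\in\nu^1\star\dots\star\nu^m$, then
$$[d;\nu]\in[d^1;\nu^1]\star\dots\star[d^m;\nu^m].$$
\end{lemma}

\begin{proof}
As $0\le d_{i-1}\le d_i$, we can choose $0\le d^l_{i-1}\le d^l_i$ with sum $d_{i-1}$, for $i=j,\dots,1$ in turn. The numbers $r_i(d)$ and $w_i(d)$ are linear in $(q,d)$. For the last claim, apply Proposition~\ref{prop:LR}(e) or its conjugate $j$ times.
\end{proof}

\section{The inequalities and the extremal case}\label{sec:nec}

Throughout this section $F$ is an expression, with data $q,z,\alpha$.

\begin{prop}\label{prop:mono}
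If $[x^w]F\ne0$, then $w$ is admissible for $q$.
\end{prop}

\begin{proof}
Fix $j\ge1$ and $N>j$. Put $v_i=2^{j-i}$ for $i\le j$ and $v_i=0$ for $i>j$, and let $g_i=v_i-v_{i+1}$. The $g_i$ are weakly decreasing and satisfy $2g_i\ge v_i$. Also $g_i=v_{i+1}$ for $i<j$, and $g_i=0$ for $i>j$. Consider the Laurent polynomial
$$\Phi=t^{\sum_iv_i\alpha_i}\,F(t^{-v_1},\dots,t^{-v_N}).$$
We prove the following three statements by induction on $F$.
\begin{enumerate}[(1)]
\item $\Phi\in\mathbb Z[t]$.
\item If $F$ is simple and $z<j$, then $\Phi\equiv1\pmod{t^{g_{z+1}}}$.
\item If $F$ is simple and pure and $z<j$, then $\Phi\equiv\sum_{i=z+1}^jt^{v_{z+1}-v_i}\pmod{t^{v_{z+1}}}$.
\end{enumerate}
Statement (1) proves the proposition, since $F$ has non-negative coefficients and $j$ and $N$ are arbitrary. Note that the congruence in (3) implies that in (2). All three statements hold for $s_{(1)}$.

If $F=F_1F_2$ with $z(F_1)\ge z(F_2)$, then $\Phi=\Phi_1\Phi_2$, and (1) and (2) follow. In (3) we have $z(F_2)<z<j$. So $\Phi_2\equiv1$ modulo $t^{g_z}=t^{v_{z+1}}$, and (3) is inherited from $F_1$.

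Now let $F=L[\bar F]$. If $E\in\mathbb Z[t]$ is divisible by $t^g$, then
\begin{equation}\label{eq:first}
L_0[1+E]\equiv1+E,\qquad L_1[1+E]\equiv E\pmod{t^{2g}}.
\end{equation}
Suppose that the step is not deepening. Then $\Phi=L[\bar\Phi]$, which gives (1). If $F$ is simple, then $L=L_0$ and $\bar F$ is simple. For $z<j$, \eqref{eq:first} gives $\Phi\equiv\bar\Phi$ modulo $t^{2g_{z+1}}$, hence modulo $t^{v_{z+1}}$. So (2) and (3) are inherited.

In a deepening step $z=\bar z+1$, and $\alpha$ is obtained from $p\bar\alpha$ by moving one unit from position $z$ to position $z+1$. Hence $\Phi=t^{-g_z}L_1[\bar\Phi]$. If $z>j$, then $g_z=0$, so (1) holds and nothing else is claimed. If $z\le j$, then $\bar\Phi=1+E$ with $E$ divisible by $t^{g_z}$, and \eqref{eq:first} gives $\Phi\equiv t^{-g_z}E\pmod{t^{g_z}}$. This proves (1). If $F$ is simple and $z<j$, then $\bar F$ is simple and pure, so $E\equiv\sum_{i=z+1}^jt^{v_z-v_i}\pmod{t^{v_z}}$. As $g_z=v_{z+1}=v_z/2$, we obtain (3), and hence (2).
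\end{proof}

\begin{cor}\label{cor:face}
Let $w$ be the sequence of any peeling of $\lambda\in\cP(q_0)$.
\begin{enumerate}[(a)]
\item If $\lambda\in\supp F$, then $w$ is admissible.
\item Suppose that $j=0$ or $D_j=D_{j-1}$, and let $\nu$ be the partition left after $j$ steps. Then $\langle F,s_\lambda\rangle=\langle F,h_{w_1}\cdots h_{w_j}s_\nu\rangle$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $p$ is odd, $F$ is a polynomial in the odd power sums. It is therefore orthogonal to the ideal generated by the even power sums, which contains every $h_k-e_k$. In the notation of Lemma~\ref{lem:tri},
$$\langle F,h_{w_1}\cdots h_{w_j}s_\nu\rangle=\langle F,u_1\cdots u_js_\nu\rangle\ge\langle F,s_\lambda\rangle.$$
For large $j$ the left side is $[x^w]F$, so (a) follows from Proposition~\ref{prop:mono}. For (b), note that $\sum_{i\le j}2^{j-i}w_i$ is a combination, with positive coefficients, of the first $j$ partial sums of $w$. By Lemma~\ref{lem:tri}, every $\mu\ne\lambda$ in $\supp(u_1\cdots u_js_\nu)$ violates the $j$th inequality. By (a), no such $\mu$ lies in $\supp F$.
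\end{proof}

Let $G=h_{\alpha_z}^\perp\cdots h_{\alpha_1}^\perp F$. This is the coefficient of $x_1^{\alpha_1}\cdots x_z^{\alpha_z}$ in $F$, viewed as a symmetric function of degree $q_z$ in the other variables. It is Schur positive. It is also a polynomial in the odd power sums, so its support is closed under conjugation. Put
$$a=[x^\alpha]F=\langle G,s_{(q_z)}\rangle,\qquad b=[x^\alpha x_{z+2}/x_{z+1}]F=\langle G,h_{q_z-1}h_1\rangle.$$
Thus $b=a$ if $q_z=1$, and $b=a+\langle G,s_{(q_z-1,1)}\rangle$ otherwise. The next result explains the terms `simple' and `pure'.

\begin{prop}\label{prop:top}\leavevmode
\begin{enumerate}[(a)]
\item We have $a\ge1$, with equality if and only if $F$ is simple.
\item If $F$ is pure, then $G=aT_k$, where $q_z=p^k$. Otherwise $q_z\ge2$ and $\supp G=\cP(q_z)$.
\item We have $b\ge a$, with equality if and only if $F$ is pure.
\item We have $\supp L[G]\supseteq\cB_{pq_z}(pq_z-1)$, unless $L=L_0$ and $F$ is simple and pure.
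\end{enumerate}
\end{prop}

\begin{proof}
We first deduce (c) and (d) from (a) and (b). Part (c) follows from Theorem~\ref{thm:base}. If $F$ is not pure, then (d) follows from Proposition~\ref{prop:LR}(d) and Lemma~\ref{lem:neck}(a). If $F$ is pure but not simple, then $L[G]\ge T_k^p$ by \eqref{eq:neck}, and $\supp T_k^p=\cP(pq_z)$ by Proposition~\ref{prop:LR}(c). If $F$ is simple and pure and $L=L_1$, use Theorem~\ref{thm:base}.

We prove (a) and (b) by induction, the case $F=s_{(1)}$ being clear. By Proposition~\ref{prop:mono}, no monomial of an expression has exponent lexicographically larger than its partition $\alpha$. So $G$ can be computed from leading terms.

Let $F=F_1F_2$, so that $a=a_1a_2$. If $z(F_1)>z(F_2)$, then $G=a_2G_1$. If $z(F_1)=z(F_2)$, then $G=G_1G_2$, which has full support by Theorem~\ref{thm:base} and Proposition~\ref{prop:LR}(c). In both cases (a) and (b) follow.

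Let $F=L[\bar F]$, and put $m=\bar q_{\bar z}$. Then
\begin{equation}\label{eq:LG}
h^\perp_{p\bar\alpha_{\bar z}}\cdots h^\perp_{p\bar\alpha_1}F=L[\bar G].
\end{equation}
In a deepening step $\bar a=1$, and $G$ is the coefficient of $x_1^{pm-1}$ in $L_1[\bar G]$. This is $\bar a^{p-1}\bar b\,s_{(1)}=\bar b\,T_0$, so (a) and (b) follow from (c) for $\bar F$. In the other steps $G=L[\bar G]$. Either $L=L_0$ and $a=(\bar a^p+(p-1)\bar a)/p$, or $L=L_1$, $\bar a\ge2$ and $a=(\bar a^p-\bar a)/p$. This gives (a). If $F$ is pure, then $G=L_0[T_k]=T_{k+1}$ for some $k$. If not, then $\supp G$ contains $\cB_{pm}(pm-1)$ by (d) for $\bar F$, and it contains $(pm)$ and $(1^{pm})$ because $a\ge1$.
\end{proof}

\begin{cor}\label{cor:extremal}
Suppose that the sequence $w$ of a greedy peeling of $\lambda$ is extremal. Then $\lambda\notin\supp F$ if and only if $F$ is punctured and $w=\alpha^*$.
\end{cor}

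\begin{proof}
Let $\nu$ be left after $z$ steps. By Corollary~\ref{cor:face}(b), $\langle F,s_\lambda\rangle=\langle G,s_\nu\rangle$. By Proposition~\ref{prop:top}(b) and Theorem~\ref{thm:base}, this vanishes precisely when $F$ is punctured and $\nu$ is $(q_z-1,1)$ or its conjugate. As the peeling is greedy, the last condition means that $w=\alpha^*$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:suff}

Theorem A is the case $F=F_\theta$ of the following statement.

\begin{thm}\label{thm:main}
Let $F$ be an expression of degree $n$, and let $w$ be the sequence of any greedy peeling of $\lambda\in\cP(n)$. Then $\lambda\in\supp F$ if and only if $w$ is admissible for $q(F)$ and, in case $F$ is punctured, $w\ne\alpha^*$.
\end{thm}

The proof uses two lemmas, which we prove in Section~\ref{sec:lemmas}. Given $\epsilon$ and a profile $d$ of length $j$ for $q(F)$, put
$$S(d)=\{\nu\in\cP(r_j(d))\mid[d;\nu]\in\supp F\},\qquad y_d=x_1^{w_1(d)}\cdots x_j^{w_j(d)}x_{j+1}^{r_j(d)}.$$

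\begin{lemma}\label{lem:S}
Suppose that Theorem~\ref{thm:main} holds for $F$. Let $d$ be a profile of length $j$ for $q=q(F)$, and let $r=r_j(d)$.
\begin{enumerate}[(a)]
\item If $d_j\ge q_{j+1}$, then $S(d)\supseteq\cP^*(r)$. Moreover $S(d)=\cP(r)$, unless $F$ is punctured of depth $j$ and $d_j=0$.
\item Suppose that $q_{j+1}>0$ and $d_j\le e$, where $e\in\{q_{j+1}-1,q_{j+1}\}$. Put $t=q_{j+1}+e-2d_j$. Then $S(d)\supseteq\cB_r(r-t)$, and $r-2t\ge3q_{j+1}-2e$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:two}
Let $F$ be any expression, and let $d$ be a profile of length $j$ for $q=q(F)$ with $d_j\ge q_{j+1}$. Then $[y_d]F\ge1$, and $[y_d]F\ge2$ if $d_j\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Corollaries~\ref{cor:face}(a) and~\ref{cor:extremal}. We prove that they are sufficient by induction on $F$, the case $F=s_{(1)}$ being clear. Either $F=F_1F_2$, and we put $m=2$; or $F=L[\bar F]$, and we put $m=p$ and $F_1=\dots=F_p=\bar F$. Let $q^l=q(F_l)$ and $Q=q^1+\dots+q^m$, and let $\zeta$ be the depth of $Q$. Then $Q=q(F)$, except in a deepening step, where $q(F)=(Q,1)$.

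Let $\lambda$ satisfy the conditions, and let $\epsilon$ describe its given greedy peeling. We take the defects $D_i$ of $w$ with respect to $Q$. For $i\le\zeta$ they agree with those for $q(F)$, so $w$ is admissible for $Q$.

Suppose first that $D_\zeta=0$. If $Q=q(F)$, then Corollary~\ref{cor:extremal} applies. In a deepening step, let $\nu$ be left after $\zeta$ steps. Corollary~\ref{cor:face}(b) and \eqref{eq:LG} give $\langle F,s_\lambda\rangle=\langle L_1[\bar G],s_\nu\rangle$. The inequality of index $\zeta+1$ for $q(F)$ says that $\nu\in\cB_{Q_\zeta}(Q_\zeta-1)$. So $\lambda\in\supp F$ by Proposition~\ref{prop:top}(d).

From now on $D_\zeta\ge1$. Let $j\ge0$ be the largest index with $D_j<Q_j$, so that $j\le\zeta$ and $D_{j+1}\ge Q_{j+1}$. Let $\nu\in\cP(r_j)$ be left after $j$ steps. Then $(D_0,\dots,D_j)$ is a profile for $Q$, and $\lambda=[(D_0,\dots,D_j);\nu]$. In each case below we write $D_j=\sum_ld^l_j$, extend to profiles $d^l$ by Lemma~\ref{lem:split}, and put $r^l=r_j(d^l)$. The set $S(d^l)$ refers to $F_l$. By Lemmas~\ref{lem:split} and~\ref{lem:neck}(a), it is enough to find $\nu^l\in S(d^l)$ such that
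\begin{equation}\label{eq:goal}
\nu\in\nu^1\star\dots\star\nu^m\text{ and, if $m=p$, the pairs $(d^l,\nu^l)$ are not all equal.}
\end{equation}

\smallskip\noindent\emph{Case 1: $D_j<Q_{j+1}$.} Choose $0\le d^l_j\le q^l_{j+1}$, and put $t_l=2q^l_{j+1}-2d^l_j$. Then
$$r_{j+1}=Q_{j+1}+D_{j+1}-2D_j\ge2Q_{j+1}-2D_j=\sum_lt_l.$$
As the peeling is greedy, $\nu\in\cB_{r_j}(r_j-\sum_lt_l)$. If $q^l_{j+1}>0$, then Lemma~\ref{lem:S}(b) with $e=q^l_{j+1}$ gives $S(d^l)\supseteq\cB_{r^l}(r^l-t_l)$ and $r^l>2t_l$. This happens for at least one $l$. If $q^l_{j+1}=0$, then $t_l=0$ and $S(d^l)\supseteq\cP^*(r^l)$ by Lemma~\ref{lem:S}(a). Proposition~\ref{prop:LR}(a,b) now gives $\nu\in S(d^1)\star\dots\star S(d^m)$.

This proves \eqref{eq:goal}, unless $m=p$ and all $d^l$ equal one profile $d$. In that case $d_j<\bar q_{j+1}$, so Lemma~\ref{lem:S}(b) applies with $e=\bar q_{j+1}-1$. With $r=r^1$ and $t=t_1-1$, it gives $S(d)\supseteq\cB_r(r-t)$ and $r-t>r/2+1$. Since $\nu\in\cB_{pr}(p(r-t)-1)$, Proposition~\ref{prop:LR}(d) provides $\nu^l\in S(d)$ that are not all equal and satisfy \eqref{eq:goal}.

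\smallskip\noindent\emph{Case 2: $D_j>Q_{j+1}$, or $D_j=Q_{j+1}$ and $m=2$.} Choose $q^l_{j+1}\le d^l_j\le q^l_j$. If $m=p$, choose the $d^l_j$ not all equal, which is possible because $Q_{j+1}<D_j<Q_j$. By Lemma~\ref{lem:S}(a), $S(d^l)\supseteq\cP^*(r^l)$ for all $l$. Some $r^l$ is positive, by \eqref{eq:size} and $D_j<Q_j$. If at least two are positive, then Proposition~\ref{prop:LR}(c) gives \eqref{eq:goal}.

Suppose that only one is positive, say $r^1$. If $S(d^1)=\cP(r^1)$, take $\nu^1=\nu$. Otherwise $F_1$ is punctured of depth $j$, so that $q^1_j\ge5$, and $d^1_j=0$. Also $d^l_j=q^l_j$ for all $l>1$, by \eqref{eq:size}. These $q^l_j$ are not all zero, as otherwise $\zeta=j$ and $D_\zeta=0$. Say $q^2_j>0$. Change the choice to $d^1_j=1$ and $d^2_j=q^2_j-1$. The new choice is still allowed, and $d^1_j\ne d^2_j$ if $m=p$. Now $r^1$ and $r^2$ are both positive, and we conclude as before.

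\smallskip\noindent\emph{Case 3: $D_j=Q_{j+1}$ and $m=p$.} Here $j<\zeta$, since $D_\zeta\ge1$. Take $d^l_j=\bar q_{j+1}\ge1$ for all $l$. Then $S(d^l)=\cP(r^l)$ by Lemma~\ref{lem:S}(a), and $r^l\ge4$ by \eqref{eq:size}. If the $d^l$ are not all equal, then \eqref{eq:goal} follows. Suppose that they all equal $d$. If $\nu$ is neither a single row nor a single column, then Proposition~\ref{prop:LR}(d) gives \eqref{eq:goal}.

In the remaining case we argue directly. We have $r_{j+1}=0$, so $D_{j+1}=2D_j-Q_{j+1}=D_j$, and $j+1\le\zeta$. Corollary~\ref{cor:face}(b) gives
$$\langle F,s_\lambda\rangle=[x^w]F=[y_d^{\,p}]L[\bar F].$$
By Lemma~\ref{lem:two} we have $[y_d]\bar F\ge2$, so this coefficient is positive by Lemma~\ref{lem:neck}(b).
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\tilde q_i=\lfloor n/p^i\rfloor$. Clearly (a) implies (b). Assume (b). By Example~\ref{eg:linear}, the linear character whose labels consist of $1$s has $q=\tilde q$ and $\alpha=\beta$. This gives the inequalities in (c). Suppose that $p^k\le n<p^k+p^{k-1}$. Then one label has length $k$ and all others have length at most $k-2$. Changing the last entry of the longest label to $0$ gives a punctured character with $\alpha^*=\beta$. So $w\ne\beta$.

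Assume (c), and let $\theta\in\Irr(P_n)$ have data $q,z$. Then $q_i\le\tilde q_i$ for all $i$, so $w$ is admissible for $q$ by \eqref{eq:defect}. Suppose that $\theta$ is punctured and $w=\alpha^*$. Then $r_i=q_i$ for $i\le z$, $r_{z+1}=1$ and $r_{z+2}=0$. Admissibility for $\tilde q$ and \eqref{eq:defect} force, in turn, $q_i=\tilde q_i$ for $i\le z$ and $\tilde q_{z+1}\le1$. Since $q_z>1$ is a power of $p$, we get $\tilde q_z=p$ and $\tilde q_{z+1}=1$. Hence $p^{z+1}\le n<p^{z+1}+p^z$ and $w=\beta$, contrary to (c). So $\lambda\in\Omega(\theta)$ by Theorem A.
\end{proof}

\begin{rem}\label{rem:mM}
Theorem A shows that $\alpha$ is the lexicographically greatest element of $\Omega(\theta)$, and that $M(\theta)=n-q_1$. Let $z\ge2$. If $w_1\le n-q_1-q_2$, then $D_1\ge q_2\ge1$, so $w$ is admissible and not extremal. The two-row partition with first part $n-q_1-q_2+1$ violates the second inequality. Thus $m(\theta)=n-q_1-q_2$. For linear characters these are the values in \cite[Theorem B]{GL2}.\hfill$\lozenge$
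\end{rem}

\subsection{Proofs of Lemmas~\ref{lem:S} and~\ref{lem:two}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Peel $[d;\nu]$ according to $\epsilon$ for $j$ steps, and greedily afterwards. This is a greedy peeling, and its sequence $w$ has $D_i=d_i$ for $i\le j$.

(a) The sequence $w$ is admissible by \eqref{eq:stop}. Suppose that $F$ is punctured and $w=\alpha^*$. If $j<z$, then $D_z\ge d_j\ge q_{j+1}\ge1$, which is impossible. If $j>z$, then $d=0$ and $w=\alpha$, which is also impossible. So $j=z$, $d_j=0$, $r=q_z\ge5$, and $\nu$ is $(r-1,1)$ or its conjugate.

(b) If $\nu\in\cB_r(r-t)$, then $r_{j+1}\ge t$. Hence $D_{j+1}\ge e\ge\max(d_j,q_{j+2})$, and $w$ is admissible by \eqref{eq:stop}. If $e\ge1$, then $w$ is not extremal, since $j+1\le z$. If $e=0$, then $q_z=q_{j+1}=1$, so $F$ is not punctured. Either way $\nu\in S(d)$. Finally, \eqref{eq:size} gives $r\ge5q_{j+1}-d_j$, so $r-2t\ge3q_{j+1}-2e+3d_j$.
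\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
If $d_j=0$, then $j\ge z$ and $y_d=x^\alpha$, so Proposition~\ref{prop:top}(a) applies. Let $d_j\ge1$, so that $1\le j\le z$. We use induction on $F$.

Suppose that $F=F_1F_2$, or that $F=L[\bar F]$ and $j\le\bar z$. In the second case let $F_1=\dots=F_p=\bar F$. By Lemma~\ref{lem:split}, $d$ is a sum of profiles $d^l$ for $q^l=q(F_l)$ with $q^l_{j+1}\le d^l_j\le q^l_j$, and $y_d=\prod_ly_{d^l}$. By induction the coefficients $[y_{d^l}]F_l$ are all positive, and one of them is at least $2$. This settles the first case. The second follows from Lemma~\ref{lem:neck}(b), since $(2^p-2)/p\ge2$.

It remains to treat a deepening step $F=L_1[\bar F]$ with $j=z=\bar z+1$. Here $d_j=q_j=1$. If $d_{j-1}=1$, then $\bar d=(d_0,\dots,d_{j-1})$ is a profile for $\bar q$, and $y_d=(x^{\bar\alpha})^{p-1}y_{\bar d}$. We have $y_{\bar d}\ne x^{\bar\alpha}$, and $[y_{\bar d}]\bar F\ge2$ by induction, so Lemma~\ref{lem:neck}(b) applies. If $d_{j-1}=0$, then $y_d=(x^{\bar\alpha})^{p-2}y^2$, where $y=x^{\bar\alpha}x_{j+1}/x_j$. The coefficient of $y$ in $\bar F$ is $\bar b\ge1$. By \eqref{eq:neck}, $[y_d]F\ge\frac1p\binom p2=\frac{p-1}2\ge2$.
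\end{proof}

\begin{eg}
Let $p=5$. The sets $\Omega(\phi(1,1,0))$ and $\Omega(\phi(1,1,1))$ are the ones left undetermined in \cite[Table 2]{GL2}. For non-linear examples, let $\eta\in\Irr(P_{25})$ be induced from $\phi_1\times\phi_1\times\phi_0\times\phi_0\times\phi_0$. It has $q=(25,2)$, and it is simple but not pure. So $\psi=\cX(\eta;\phi_1)$ has $q=(125,10,1)$ and is not simple. Theorem A gives Table~\ref{tab}.\hfill$\lozenge$
\end{eg}

\begin{table}[h]
\[\def\arraystretch{1.2}
\begin{array}{|c|c|l|}\hline
\theta&\alpha&\text{conditions for }\lambda\in\Omega(\theta)\\\hline
\phi(1,1,0)&(100,20,5)&w_1\le100,\ \ 2w_1+w_2\le220,\ \ w\ne(100,20,4,1)\\
\phi(1,1,1)&(100,20,4,1)&w_1\le100,\ \ 2w_1+w_2\le220,\ \ 4w_1+2w_2+w_3\le444\\
\psi&(115,9,1)&w_1\le115,\ \ 2w_1+w_2\le239\\
\cX(\psi;\phi_1)&(575,45,5)&w_1\le575,\ \ 2w_1+w_2\le1195\\\hline
\end{array}\]
\caption{Some sets $\Omega(\theta)$ for $p=5$.}\label{tab}
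\end{table}

\section{The primes 2 and 3, and the proof of Theorem C}\label{sec:small}

Now let $p$ be any prime. We use the theorem of Klyachko and Knutson--Tao \cite{K,KT}; see also \cite{F}. It states that, for partitions with at most $N$ parts, $\lambda\in\mu\star\nu$ if and only if there are Hermitian $N\times N$ matrices $A$ and $B$ such that $A$, $B$ and $A+B$ have eigenvalues $\mu$, $\nu$ and $\lambda$. Diagonal and block diagonal matrices give two consequences, the second by induction on $K$. Here $\cup$ denotes the union of the multisets of parts.
\begin{enumerate}[(H1)]
\item If $\lambda$ is the sum of rearrangements of $\mu$ and $\nu$, padded with zeros, then $\lambda\in\mu\star\nu$.
\item If $\lambda\in\supp s_\mu^K$ and $\kappa\in\supp s_\nu^K$, then $\lambda\cup\kappa\in\supp s_{\mu\cup\nu}^K$.
\end{enumerate}
The cutting argument in the next lemma is in the spirit of the `spectral tetris' construction of fusion frames \cite{C}. Such frames were related to Littlewood--Richardson coefficients in \cite{BLR}.

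\begin{lemma}\label{lem:tetris}
If $\nu\in\cP(m)$ and $K\ge2$, then $\cB_{Km}(K/2)\subseteq\supp s_\nu^K$.
\end{lemma}

\begin{proof}
Let $\kappa\in\cB_{Km}(K/2)$, and put $K_1=\lfloor K/2\rfloor$ and $K_2=K-K_1$. List the boxes of $\kappa$ row by row. Cut the list into consecutive segments of lengths
$$K_1\nu_1,\ K_2\nu_1,\ K_1\nu_2,\ K_2\nu_2,\ \dotsc,$$
coloured $1,2,1,2,\dotsc$. Every segment has length at least $K_1\ge\kappa_1$, so no row meets two segments of the same colour. The segment of colour $c$ and length $K_c\nu_i$ meets at most $K_c$ rows. The sizes of its intersections with the rows therefore form a partition that dominates $(\nu_i^{K_c})$, and so lies in $\supp h_{\nu_i}^{K_c}$. By (H2), the union $\mu^c$ of these partitions over all $i$ lies in $\supp s_\nu^{K_c}$. By (H1), $\kappa\in\mu^1\star\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix a power $m\ge20$ of $p$. We claim that if $p^k\ge m$ and $\theta\in\Irr(P_{p^k})$, then $F_\theta\ge3H$ for some product $H$ of Schur functions of degree $m$. If this failed for $p^k=m$, then
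$$\frac{m!}{2^{m-1}}\le\frac{m!}{|P_m|}\le\sum_\nu Z^\nu_\theta\chi^\nu(1)\le2\sum_\nu\chi^\nu(1)\le2\sqrt{2^m\,m!}$$
by the Cauchy--Schwarz inequality. This gives $m!\le8^m$, which is false for $m\ge20$. The claim passes to products. It also passes from $F$ to $L[F]$, since \eqref{eq:neck} gives $L[F]\ge\frac{3^p-3}{p}H^p\ge3H^p$. So it holds for all $p^k\ge m$.

Let $c=1/(2^{m+2}m)$, $\lambda\in\cB_n(cn)$ and $\theta\in\Irr(P_n)$. Then $cn\ge1$, so $n\ge m$. By the claim, $F_\theta$ is at least a product of $\lfloor n/m\rfloor$ Schur functions of degree $m$ and some Schur functions of smaller degree. Some $s_\nu$ with $\nu\in\cP(m)$ occurs $K\ge\lfloor n/m\rfloor/2^m\ge2cn$ times in this product. Thus $\lambda\in\cB_n(K/2)$.

Every subpartition of $\lambda$ with at least $Km$ boxes contains the box $(m,m)$, since the first $m-1$ rows and first $m-1$ columns of $\lambda$ hold fewer than $Km$ boxes. So it contains every partition $\mu$ of size at most $m$, and applying $s_\mu^\perp$ to its Schur function gives a non-zero result. We can therefore remove the other factors one at a time. We reach $\kappa\subseteq\lambda$ of size $Km$ such that $s_\lambda$ occurs in the product of $s_\kappa$ with those factors. By Lemma~\ref{lem:tetris}, $\kappa\in\supp s_\nu^K$. Hence $\lambda\in\Omega(\theta)$.

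By Erd\H{o}s and Lehner \cite{EL}, almost all partitions of $n$ have $O(\sqrt n\log n)$ rows and columns. The limit follows.
\end{proof}

We finish by showing how Theorem A breaks down at $p=3$. For $\phi=\phi(1,1,1)$ we have $\alpha=(18,6,2,1)$, and the partition $(15,12)$ satisfies the conditions of Theorem A. But $F_\phi(x_1,x_2)=(x_1x_2)^{13}(x_1+x_2)$, so $(15,12)\notin\Omega(\phi)$. With a third row, exponentially many vertices appear.

\begin{prop}\label{prop:three}
Let $p=3$ and $k\ge1$, and let $\phi=\phi(1,\dots,1)\in\Irr(P_{3^k})$. The convex hull in $\mathbb R^3$ of the partitions in $\Omega(\phi)$ with at most three parts has at least $2^{k-1}$ vertices.
\end{prop}

\begin{proof}
Put $f_0=x_1+x_2+x_3$ and $f_i=L_1[f_{i-1}]$, so that $f_k=F_\phi(x_1,x_2,x_3)$. A \emph{corner} of $f_i$ is a triple $(u,y_1,y_2)$ of Laurent monomials such that $y_1,y_2$ is a basis of the group of Laurent monomials of degree $0$, and
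$$f_i=u(1+y_1+y_2+y_1y_2R)\qquad\text{for some }R\in\mathbb Z[y_1,y_2].$$
Its \emph{cone} is the non-empty set of $v\in\mathbb R^3$ having negative scalar product with the exponents of $y_1$ and $y_2$. These are exactly the $v$ for which $u$ is the unique monomial of $f_i$ of largest $v$-degree. So corners with disjoint cones have different $u$.

Since $L_1[1+E]=E+E^2+L_1[E]$, a corner of $f_i$ gives
$$f_{i+1}=u^3(y_1+y_2+y_1^2+y_2^2+y_1y_2R_1)\qquad\text{for some }R_1\in\mathbb Z[y_1,y_2].$$
Hence $(u^3y_1,y_1,y_2/y_1)$ and $(u^3y_2,y_2,y_1/y_2)$ are corners of $f_{i+1}$. Their cones are disjoint, and they lie in the cone of $(u,y_1,y_2)$.

The corner $(x_1,x_2/x_1,x_3/x_1)$ of $f_0$ gives the corner $(x_1^2x_2,x_2/x_1,x_3/x_2)$ of $f_1$, whose cone is $v_1>v_2>v_3$. So $f_k$ has $2^{k-1}$ corners with disjoint cones inside this chamber. For $v$ in the chamber, $x^\lambda$ is the unique monomial of $s_\lambda(x_1,x_2,x_3)$ of largest $v$-degree. Thus, for each of these corners and each $v$ in its cone, the exponent of $u$ is the unique maximiser of $v$ among the partitions in $\Omega(\phi)$ with at most three parts. It is therefore a vertex of their convex hull.
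\end{proof}

\end{document}
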